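\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}

\title[Persistence and disappearance of singularities]{Radon measure-valued solutions of\\ multidimensional scalar conservation laws:\\ Persistence and disappearance of singularities}
\author{Claude}
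\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H:\R\to\R^d$ be a bounded Lipschitz flux. We determine all finite signed measures which are initial data of a strongly continuous entropy solution of $u_t+\dv H(u)=0$ satisfying a compatibility condition on its singular set. These solutions are unique and form a contraction semigroup in total variation. The criterion is expressed by a capacity and assumes no regularity of the singular set; every measure satisfies it if $H$ is constant near $\pm\infty$. The same capacity splits a nonnegative singular measure into a part which cannot survive for any positive time, a part with finite positive waiting time, and a permanent part. On the line, the sets of finite capacity are characterized by a condition of Beurling--Carleson type. If $d\ge2$ and $H$ is genuinely nonlinear with a limit at infinity, a singularity of codimension one disappears if and only if it is rectifiable.
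\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge1$, let the flux satisfy
$$
H\in W^{1,\infty}(\R;\R^d),\qquad H(0)=0, \leqno{(H_1)}
$$
and let $u_0$ be a finite signed Radon measure on $\R^d$, with regular part $u_{0r}$ and singular part $u_{0s}$. We study the problem
$$
\begin{cases}
u_t+\dv H(u)=0&\text{in } S:=\R^d\times(0,\infty)\\
u=u_0&\text{in }\R^d\times\{0\}.
\end{cases}\leqno{(CL)}
$$

If $u_{0s}=0$, this is covered by the theory of Kru\v zkov \cite{K,C}. On the line, a superlinear flux turns a measure into a function at once \cite{LP}; for the multidimensional Burgers flux see \cite{SS,S}. With a bounded flux the singular part may persist, and the entropy inequalities no longer determine the solution \cite{DS,BSTT1}. Indeed, one can always leave $u_{0s}$ untouched and let $u_{0r}$ evolve alone.

Bertsch, Smarrazzo, Terracina and Tesei \cite{BSTT2,BSTT3} restored uniqueness by a \emph{compatibility condition}: as long as a Dirac mass is present, the regular part takes the boundary value $\pm\infty$ there. In \cite{BSTT4} they related these solutions to discontinuous viscosity solutions, proved a comparison principle, and estimated the \emph{waiting times} at which the Dirac masses vanish; see also \cite{BSTT5}. Their method is to cut the line at the singular points and to solve a Dirichlet problem on each piece. It therefore requires that
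\begin{equation}\label{old}
d=1\quad\text{and}\quad u_{0s}\text{ is a finite sum of Dirac masses.}
\end{equation}
Apart from convex fluxes on the line \cite{DS}, we know of no theory which selects a solution with a persistent Cantor part, or with persistent singularities when $d\ge2$.

Here we remove both restrictions in \eqref{old}, and answer two questions. For which measures is $(CL)$ well posed? Which singularities disappear?

Both answers involve one quantity. For a compact Lebesgue null set $K$, let $\capa_T(K)$ be the largest mass which an entropy solution with zero initial data can draw from $K$ up to time $T$ (Definition \ref{decap}). We call $K$ \emph{thin} if this is finite for some $T$, and \emph{polar} if it is zero for all $T$. We also extend the compatibility condition to arbitrary singular sets (Definition \ref{decomp}). For $u_0\ge0$ our results read as follows.

\begin{itemize}
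\item Problem $(CL)$ has a compatible solution, continuous in total variation up to $t=0$, \emph{if and only if} $u_{0s}$ is carried by countably many thin sets. The solution is unique, and it depends monotonically and contractively on $u_0$. This holds for signed data too (Theorems \ref{compa} and \ref{exi}).
\item There is a decomposition $u_{0s}=\mu_{\rm pol}+\mu_{\rm fin}+\mu_{\rm ins}$, independent of $u_{0r}$, such that for every nonnegative compatible solution attaining $u_0$ weakly the waiting time is infinite on the first part, finite and positive on the second, and zero on the third (Theorem \ref{wait}).
\end{itemize}

Theorems \ref{thin} and \ref{polar} turn these statements into geometric ones. If $H$ is constant near $\pm\infty$, all null compact sets are thin, so $(CL)$ is well posed for every finite measure in every dimension. For any $H$, sets of finite $\HH^{d-1}$ measure are thin, and so are sets of somewhat larger dimension if $H$ converges at infinity at an algebraic rate. For $d=1$ thinness is equivalent to an explicit condition on the gaps of $K$. For instance, the middle-thirds Cantor measure persists for a positive time if $H(u)=\tanh u$, but cannot do so if $H(u)=\arctan u$. For $d\ge2$ and a genuinely nonlinear flux with a limit at infinity, a set of finite $\HH^{d-1}$ measure is polar exactly when it is purely unrectifiable. Thus in the plane the length measure on a circle disappears, whereas the length measure on the four-corner Cantor set stays forever.

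Two difficulties are absent under \eqref{old}. First, a point may lose all its singular mass in one instant. If two solutions do so at the same place and time, doubling the variables gives no information there. We avoid such coincidences by small shifts in time. Second, the mass drawn from $K$ by the boundary value $+\infty$ may be distributed singularly with respect to $u_{0s}$, so that it cannot be subtracted from $u_{0s}$. We therefore solve, in each time step, a linear programming problem over Young measures. Its Lagrange multipliers produce the compact set on which the boundary condition holds.

We borrow several tools: the reduction of Young measures of DiPerna \cite{D}, the penalization of obstacle problems (see \cite{Le}), the minimax theorem \cite{Si}, whose use to produce exceptional sets is reminiscent of \cite{R}, and, for Theorem \ref{polar} only, the structure theorem of De Lellis, Otto and Westdickenberg \cite{DOW}. Describing admissible measures by a capacity is classical for semilinear elliptic equations \cite{BP}. Beurling--Carleson sets play a similar role in the Korenblum--Roberts theorem and for nearly maximal solutions of such equations; see \cite{IN}.

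Some questions are not settled here. If $\mu_{\rm ins}\ne0$, we do not decide whether a compatible solution attaining $u_0$ only weakly exists, or is unique. We do not prove convergence of mollified or viscous approximations. Finally, our measures are finite, so we do not treat the question in \cite{BSTT4} about data of arbitrary growth.

Sections \ref{notation} and \ref{preli} contain notation and definitions. The results are stated in Section \ref{resu} and proved in Sections \ref{seccompa}--\ref{secgeo}.

\section{Notation}\label{notation}

\subsection{Measures and sets}
Let $\M$ be the space of finite signed Radon measures on $\R^d$, with the total variation norm $\|\cdot\|$. We regard $L^1=L^1(\R^d)$ as a subspace. We write $\mu=\mu_r+\mu_s$ for the Lebesgue decomposition and $\mu=\mu^+-\mu^-$ for the Jordan decomposition. A measure is \emph{carried} by a Borel set if its total variation vanishes on the complement. An inequality between measures holds \emph{on} a Borel set if it holds for their restrictions to that set.

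For $E\subseteq\R^d$, let $|E|$ be its Lebesgue measure, $\chi_E$ its characteristic function, and $N_r(E):=\{\dist(\cdot,E)\le r\}$. The Hausdorff measures are denoted by $\HH^s$. A set is \emph{purely unrectifiable} if it meets every $C^1$ hypersurface in an $\HH^{d-1}$-null set; for $d=1$ this means that it is empty. Functions of $x$ are also regarded as functions of $(x,t)$, and $S_T:=\R^d\times(0,T)$.

\subsection{Entropy fluxes and Young measures}
Let $L$ be the Lipschitz constant of $H$, $[a]_+:=\max\{a,0\}$, and
$$
q(a,b):=\chi_{\{a>b\}}\,(H(a)-H(b)).
$$
The function $q$ is Lipschitz, and $|q(a,b)|\le L[a-b]_+$. In the sense of distributions we set
$$
\LL v:=v_t+\dv H(v),\qquad \K(v,w):=\partial_t[v-w]_++\dv q(v,w),
$$
so that
\begin{equation}\label{id}
\K(v,w)-\K(w,v)=\LL v-\LL w .
\end{equation}

For an open interval $I$ let $X(I):=L^\infty(I;L^1)$. By a \emph{Young measure} $\bw$ on $\R^d\times I$ we mean a measurable family of probability measures $\bw_{x,t}$ supported in $[w_1(x,t),w_2(x,t)]$, for some $w_1,w_2\in X(I)$. We then write $w_1\le\bw\le w_2$. Functions in $X(I)$ are a special case. The operators $\LL$ and $\K$ are extended to Young measures by taking means with respect to $\bw_{x,t}$ and $\bv_{x,t}\otimes\bw_{x,t}$, and \eqref{id} remains true. In terms of $f_\bw(x,t,\xi):=\bw_{x,t}((\xi,\infty))$,
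\begin{equation}\label{kin}
[\bv-\bw]_+=\int_\R f_\bv(1-f_\bw)\,d\xi,\qquad q(\bv,\bw)=\int_\R H'(\xi)\,f_\bv(1-f_\bw)\,d\xi .
\end{equation}

\section{Definitions and preliminary results}\label{preli}

Hypothesis $(H_1)$ is assumed throughout.

\subsection{Sub- and supersolutions with sources}

\begin{definition}
Let $\lambda\ge0$ be a finite measure on $\R^d\times I$. A Young measure $\bv$ is a \emph{$\lambda$-subsolution} if $\K(\bv,k)\le\lambda$ for all $k\in\R$, and a \emph{$\lambda$-supersolution} if $\K(k,\bv)\le\lambda$ for all $k\in\R$. A \emph{supersolution} is a $0$-supersolution. We denote by $\Q$ the set of functions in $X(\R)$ which are both $\lambda$-sub- and $\lambda$-supersolutions in $\R^{d+1}$ for some $\lambda$.
\end{definition}

For example, $k\chi_\Omega(x)\chi_I(t)$ belongs to $\Q$ if $\Omega$ and $I$ are bounded and $\Omega$ has finite perimeter.

\begin{lem}\label{kato}
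$(i)$ If $\bv$ is a $\lambda$-subsolution and $\bw$ a $\lambda'$-supersolution, then $\K(\bv,\bw)\le\lambda+\lambda'$. In particular $\K(\bv,\bw)$ is a Radon measure. If $v,w$ are functions, $v$ is a $\lambda$-subsolution, $h\ge0$ is integrable and $\K(k,w)\le-\chi_{\{w<k\}}h$ for all $k$, then $\K(v,w)\le\lambda-\chi_{\{w<v\}}h$.

$(ii)$ Let $\K(\bv,\bw)\le\rho$ with $\rho\ge0$, and let $E$ be compact or $E=\R^d$. Then for a.e.\ $s<t$, with $E':=N_{L(t-s)}(E)$,
$$
\int_E[\bv-\bw]_+(t)\,dx\le\int_{E'}[\bv-\bw]_+(s)\,dx+\rho(E'\times(s,t)).
$$

$(iii)$ If $\bw$ is a supersolution, then $\LL\bw$ is a finite nonnegative measure and $\bw$ is an $\LL\bw$-subsolution.

$(iv)$ If $I$ is bounded and a function $v\in X(I)$ is a $\lambda$-sub- and $\lambda$-supersolution, then its extension by zero belongs to $\Q$.
\end{lem}

\begin{proof}
$(i)$ This is the doubling of variables of \cite{K}. Write the inequality for $\bv$ in the variable $z=(x,t)$ and average $k$ with respect to $\bw_{z'}$. Do the same for $\bw$ in the variable $z'$. Test both with $\zeta(z)\varrho_\ep(z-z')$, where $\zeta\ge0$ and $\varrho_\ep$ is a mollifier, and add. The derivatives of $\varrho_\ep$ cancel. The left-hand side tends to $\langle\K(\bv,\bw),\zeta\rangle$, by \eqref{kin} and the continuity of translations in $L^1$. The right-hand side tends to $\int\zeta\,d(\lambda+\lambda')$. In the last claim, the term containing $h$ is handled by Fatou's lemma at the Lebesgue points of $v$.

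$(ii)$ At time $t'\in(s,t)$ test with $\phi(\dist(x,E)-L(t-t'))$, where $\phi$ is a nonincreasing approximation of $\chi_{(-\infty,0]}$, and use $|q(a,b)|\le L[a-b]_+$.

$(iii)$ By \eqref{id}, $\K(\bw,k)\le\LL\bw$. The left-hand side tends to $0$ as $k\to\infty$, so $\LL\bw\ge0$. Its mass is finite because the mean of $\bw$ belongs to $X(I)$.

$(iv)$ Let $\theta_n\in C^1_c(I)$, with $0\le\theta_n\le1$, $\theta_n\to1$ and $\int|\theta_n'|\le2$. The space-time divergence of
$\theta_n\,(q(v,k),[v-k]_+)+(1-\theta_n)(q(0,k),[-k]_+)$
is at most $\lambda+|\theta_n'||v|$. Along a subsequence, $|\theta_n'||v|$ converges weakly$^*$ to a finite measure. The inequality for $\K(k,v)$ is obtained in the same way.
\end{proof}

We also use Kru\v zkov's theory in its $L^1$ form \cite{K,C}. Let $w_0\in L^1$. Let $h(x,t,w)\ge0$ be uniformly Lipschitz and nonincreasing in $w$, with $h(\cdot,\cdot,0)\in L^1(S_T)$. Then the problem $\LL w=h(\cdot,\cdot,w)$, $w(0)=w_0$, has a unique entropy solution $w\in C([0,T];L^1)$. It satisfies $\K(k,w)\le-\chi_{\{w<k\}}h$ and is nondecreasing with respect to $w_0$ and $h$. Two solutions with the same $h$ satisfy $\K(w,w')\le0$. For $h=0$ we call $w$ the \emph{free solution}.

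\subsection{Measure-valued solutions}
The next definition is that of \cite{BSTT3,BSTT4}, written in $d$ dimensions.

\begin{definition}\label{deso}
A bounded map $u\in C((0,\infty);\M)$ is an \emph{entropy solution} if in $S$, for all $k\in\R$,
$$
\LL u_r+\partial_tu_s=0,\qquad \K(u_r,k)+\partial_tu_s^+\le0,\qquad \K(k,u_r)+\partial_tu_s^-\le0 .
$$
It is an entropy solution \emph{of $(CL)$} if, in addition, $\|u(t)-u_0\|\to0$ as $t\to0^+$.
\end{definition}

Letting $k\to\pm\infty$ shows that $u_s^\pm(t)$ are nonincreasing in $t$. Hence $\nu^\pm:=-\partial_tu_s^\pm$ are finite nonnegative measures on $S$, and $u_r$ is a $\nu^+$-subsolution and a $\nu^-$-supersolution. The limits $u_s^\pm(0^+)$ and $u_s^\pm(\infty)$ exist in $\M$.

\begin{definition}\label{decomp}
An entropy solution $u$ is \emph{compatible} if there are Borel functions $\tau^\pm:\R^d\to[0,\infty]$ such that $u_s^\pm(t)$ is carried by $\{\tau^\pm\ge t\}$ for all $t>0$, and for every $v\in\Q$
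\begin{equation}\label{comp}
\K(v,u_r)\le0\ \text{ on }\{0<t<\tau^+(x)\},\qquad \K(u_r,v)\le0\ \text{ on }\{0<t<\tau^-(x)\}.
\end{equation}
\end{definition}

Both definitions are used on bounded time intervals as well. Condition \eqref{comp} says that, where positive singular mass is present, no competitor $v$ can gain mass over $u_r$.

\begin{remark}
Let \eqref{old} hold and let $x_j$ carry a positive mass. Choose $v$ equal to $l$ just left of $x_j$ and to $k$ just right of it. Then \eqref{comp} gives $q(k,u_r)(x_j^+)\le q(l,u_r)(x_j^-)$ for the weak traces. Letting $l\to-\infty$, or $k\to-\infty$, and using the entropy inequalities next to $x_j$, we get
$q(k,u_r)(x_j^+)\le0\le q(l,u_r)(x_j^-)$. This is the condition of \cite[Definition 3.2]{BSTT4}, and negative masses are symmetric. So under \eqref{old} our solution is the one of \cite{BSTT3,BSTT4}.
\end{remark}

The next lemma shows that \eqref{comp} is stable under limits, and that it extends to the final time $t=\tau^\pm(x)$.

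\begin{lem}\label{shift}
Let $\bw_i$ be $\lambda_i'$-supersolutions and $w$ a $\lambda'$-supersolution in $S_T$, $T\le\infty$. Assume that $\lambda_i'\to\lambda'$ and $\K(v,\bw_i)\to\K(v,w)$ in $\mathcal D'(S_T)$ for all $v\in\Q$. Let $\tau_i$ be Borel functions and $D\subset\R$ a countable set such that
$$
\K(v,\bw_i)\le\lambda_i'\quad\text{on }\{t<\tau_i(x),\ t\notin D\}\qquad\text{for all }v\in\Q .
$$
Then, with $\tau:=\liminf\tau_i$, we have $\K(v,w)\le\lambda'$ on $\{t\le\tau(x)\}$ for all $v\in\Q$.
\end{lem}

\begin{proof}
Let $v\in\Q$ be a $\lambda$-subsolution, and $A_n:=\bigcap_{i\ge n}\{t<\tau_i,\ t\notin D\}$. For $i\ge n$ we have $\K(v,\bw_i)\le\lambda_i'+(1-\chi_{A_n})\lambda$. Letting $i\to\infty$ and then $n\to\infty$,
$$
\K(v,w)\le\lambda'+\chi_{\{t\ge\tau\}}\lambda+\chi_{\{t\in D\}}\lambda .
$$
Apply this to $v(x,t+\delta)$, $\delta>0$, with the translated measure. The last term vanishes for all but countably many $\delta$. The middle term is the translate of $\chi_{\{t\ge\tau+\delta\}}\lambda\le\chi_{\{t>\tau\}}\lambda$. Letting $\delta\to0$ gives $\K(v,w)\le\lambda'+\chi_{\{t>\tau\}}\lambda$.
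\end{proof}

The change $u\mapsto-u$ replaces $H$ by $\check H(\xi):=-H(-\xi)$ and exchanges the roles of the two signs. Since $u_s^+(0^+)\perp u_s^-(0^+)$, we may and do assume that $\tau^\pm$ vanish outside disjoint Borel sets carrying these measures. Then Lemma \ref{shift}, for a constant sequence, shows that
\begin{equation}\label{closed}
\text{the inequalities \eqref{comp} hold on the larger sets }\{0<t\le\tau^\pm(x)\}.
\end{equation}
Moreover $\nu^\pm$ is carried by $\{t\le\tau^\pm(x)\}$, because it vanishes on $\{\tau^\pm<s\}\times(s,\infty)$ for every rational $s>0$.

\subsection{Capacity}

\begin{definition}\label{decap}
Let $K\subset\R^d$ be compact with $|K|=0$, and let $0<T<\infty$. An \emph{emission} from $K$ is a function $v\in X((-\infty,T))$ which vanishes for $t<0$, is a supersolution, and has $\LL v$ carried by $K\times[0,T)$. We set
$$
\capa_T(K):=\sup\{\|v\|_{L^\infty(0,T;L^1)}\ |\ v\text{ is an emission from }K\}.
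$$
The set $K$ is \emph{thin} if $\capa_T(K)<\infty$ for some $T$, and \emph{polar} if $\capa_T(K)=0$ for all $T$.
\end{definition}

By Lemma \ref{kato}, an emission is nonnegative, is a Kru\v zkov solution off $K$, and vanishes outside $N_{Lt}(K)$ at time $t$. The capacity is monotone in $K$.

Every singular measure $\mu\ge0$ has a unique decomposition
\begin{equation}\label{dec}
\mu=\mu_{\rm pol}+\mu_{\rm fin}+\mu_{\rm ins}
\end{equation}
into nonnegative measures with the following properties: $\mu_{\rm pol}$ is carried by countably many polar sets; $\mu_{\rm fin}$ is carried by countably many thin sets and vanishes on polar sets; $\mu_{\rm ins}$ vanishes on thin sets. To obtain it, restrict $\mu$ to a countable union of polar sets of maximal measure, and then do the same with thin sets.

\section{Results}\label{resu}

\subsection{Comparison and well-posedness}

\begin{theorem}\label{compa}
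Let $u,v$ be compatible entropy solutions. Then
\begin{equation}\label{katom}
\partial_t(u-v)^++\dv q(u_r,v_r)\le0\quad\text{in }\mathcal D'(S).
\end{equation}
If they solve $(CL)$ with data $u_0,v_0$, then for all $t>0$ and all compact $E$, or $E=\R^d$,
\begin{equation}\label{contr}
(u(t)-v(t))^+(E)\le(u_0-v_0)^+(N_{Lt}(E)).
\end{equation}
In particular $\|u(t)-v(t)\|\le\|u_0-v_0\|$, and $u_0\le v_0$ implies $u(t)\le v(t)$.
\end{theorem}

Consider the following condition on $u_0\in\M$:
$$
\begin{cases}
u_{0s}^+\text{ is carried by countably many sets which are thin for }H,\\
u_{0s}^-\text{ is carried by countably many sets which are thin for }\check H.
\end{cases}\leqno{(H_2)}
$$

\begin{theorem}\label{exi}
Problem $(CL)$ has a compatible entropy solution if and only if $u_0$ satisfies $(H_2)$. The solution is unique.
\end{theorem}

Thus the compatible solutions form an order-preserving contraction semigroup on the measures satisfying $(H_2)$, which extends Kru\v zkov's semigroup.

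\subsection{Waiting times}

\begin{theorem}\label{wait}
Let $u$ be a compatible entropy solution.

$(i)$ For every $t>0$, $u_s^+(t)$ is carried by countably many thin sets. The limit $u_s^+(\infty)$ is carried by countably many polar sets. The same holds for $u_s^-$, with $\check H$ in place of $H$.

$(ii)$ Let $u\ge0$ and $u(t)\to u_0$ weakly$^*$ as $t\to0^+$. Decompose $\mu=u_{0s}$ as in \eqref{dec}. Then
$$
u_s(0^+)=\mu_{\rm pol}+\mu_{\rm fin},\qquad u_s(\infty)=\mu_{\rm pol}.
$$
Define the waiting time $t_u(x)$ as the supremum of the rational $t>0$ such that $\frac{du_s(t)}{d\mu}(x)>0$, with $\sup\emptyset=0$. Then
$$
t_u=\infty\quad\mu_{\rm pol}\text{-a.e.},\qquad 0<t_u<\infty\quad\mu_{\rm fin}\text{-a.e.},\qquad t_u=0\quad\mu_{\rm ins}\text{-a.e.}
$$
\end{theorem}

\subsection{Thin sets and polar sets}
For $k\ge0$ and $r>0$ set
$$
\omega(k):=\sup_{\xi,\xi'\ge k}|H(\xi)-H(\xi')|,\qquad \gamma(r):=\inf_{k\ge0}\{kr+\omega(k)\}.
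$$

\begin{theorem}\label{thin}
Let $K$ be compact with $|K|=0$.

$(i)$ We have $\capa_T(K)\le C_d\,\omega(0)\,T\,\HH^{d-1}(K)$ if $\HH^{d-1}(K)<\infty$.

$(ii)$ The set $K$ is thin if $\displaystyle\int_{N_1(K)}\frac{\gamma(\dist(x,K))}{\dist(x,K)}\,dx<\infty$.

$(iii)$ Let $d=1$, and let $\ell_j$ be the lengths of the bounded components of $\R\setminus K$. Then $K$ is thin if and only if $\sum_j\gamma(\ell_j)<\infty$.
\end{theorem}

For the description of polar sets we use the assumption
$$
\begin{cases}
H\in C^{2,1}_{\rm loc}(\R;\R^d)\text{ and }\lim_{\xi\to\infty}H(\xi)\text{ exists},\\
|\{\xi\ |\ c+\zeta\cdot H'(\xi)=0\}|=0\text{ for all }(\zeta,c)\in\R^{d+1}\setminus\{0\}.
\end{cases}\leqno{(H_3)}
$$
An example is $H(\xi)=(\arctan\xi,\arctan2\xi,\dots,\arctan d\xi)$.

\begin{theorem}\label{polar}
$(i)$ If $H([0,\infty))$ spans $\R^d$, every polar set is purely unrectifiable.

$(ii)$ Let $d\ge2$ and let $(H_3)$ hold. A compact set $K$ with $\HH^{d-1}(K)<\infty$ is polar if and only if it is purely unrectifiable.
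\end{theorem}

If $\omega(k_0)=0$, then $\gamma(r)\le k_0r$, and all null compact sets are thin. By inner regularity the above theorems give the following statements.

\begin{corollary}
$(i)$ If $H$ is constant near $+\infty$ and near $-\infty$, then $(CL)$ has a unique compatible entropy solution for every $u_0\in\M$.

$(ii)$ For any $H$, the same is true if $u_{0s}$ is carried by a set of $\sigma$-finite $\HH^{d-1}$ measure.

$(iii)$ In case $(ii)$, let $d\ge2$, $u_0\ge0$, and let $(H_3)$ hold. Write $u_{0s}=\mu_1+\mu_2$, where $\mu_1\ll\HH^{d-1}$ is carried by countably many $C^1$ hypersurfaces and $\mu_2$ is carried by a purely unrectifiable set. Then the waiting time is finite and positive $\mu_1$-a.e., and $u_s(t)$ decreases to $\mu_2$ as $t\to\infty$.
\end{corollary}

\begin{remark}
If $\omega(k)\asymp k^{-\alpha}$ for large $k$, then $\gamma(r)\asymp r^\beta$ for small $r$, with $\beta=\alpha/(1+\alpha)$. So compact sets of upper Minkowski dimension less than $d-1+\beta$ are thin. For $d=1$ every thin set has $\HH^\beta(K)=0$, as one sees by removing the $n$ longest gaps and letting $n\to\infty$. Hence the middle-thirds Cantor measure equals $\mu_{\rm fin}$ if $\beta>\log2/\log3$, and $\mu_{\rm ins}$ otherwise. The latter case includes $H=\arctan$. For $H=\tanh$ we have $\gamma(r)\asymp r\log(1/r)$, and the thin sets are the classical Beurling--Carleson sets.
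\end{remark}

\section{Comparison: proof of Theorem \ref{compa}}\label{seccompa}

The following lemma balances the regular parts against the singular parts. The error term $\rho$ will be needed in Section \ref{secexi}.

\begin{lem}\label{balance}
Let $\mu\in C(I;\M)$ be such that $\partial_t\mu$ is a finite measure. Let $\theta_1,\theta_2$ be Borel functions such that, for all $t\in I$, $\mu(t)^+$ is carried by $\{\theta_1\ge t\}$ and $\mu(t)^-$ by $\{\theta_2\ge t\}$. Let $\kappa,\kappa'$ and $\rho\ge0$ be Radon measures on $\R^d\times I$ with $\kappa-\kappa'=-\partial_t\mu$ and
$$
\kappa\le\rho\ \text{ on }\{t>\theta_1\}\cup\{t\le\theta_2\},\qquad
\kappa'\le\rho\ \text{ on }\{t>\theta_2\}\cup\{t\le\theta_1\}.
$$
Then $\kappa+\partial_t(\mu^+)\le\rho$.
\end{lem}

\begin{proof}
Since $\mu(t)^+-\mu(s)^+\le(\mu(t)-\mu(s))^+$, we have $\partial_t(\mu^+)\le(\partial_t\mu)^+$. So $\partial_t(\mu^+)$ is a measure, and its value on $E\times(s,t]$ is $\mu(t)^+(E)-\mu(s)^+(E)$. It vanishes on $\{\theta_1<s<t\}$ for every rational $s$, hence on $\{t>\theta_1\}$. There the claim reduces to $\kappa\le\rho$.

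Likewise $\partial_t(\mu^-)=0$ on $\{t>\theta_2\}$. There $\kappa+\partial_t(\mu^+)=\kappa+\partial_t\mu=\kappa'\le\rho$.

On the remaining set both $\kappa\le\rho$ and $\kappa+\partial_t\mu\le\rho$ hold. Hence $\kappa+(\partial_t\mu)^+\le\rho$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compa}]
We apply Lemma \ref{balance} with $\rho=0$, $\mu=u_s-v_s$,
$$
\kappa=\K(u_r,v_r),\quad\kappa'=\K(v_r,u_r),\quad\theta_1=\max\{\tau_u^+,\tau_v^-\},\quad\theta_2=\max\{\tau_v^+,\tau_u^-\}.
$$
We have $\mu^+\le u_s^++v_s^-$ and $\mu^-\le v_s^++u_s^-$, and $\kappa-\kappa'=-\partial_t\mu$ by \eqref{id}. By Lemma \ref{kato}$(i)$, $\kappa\le\nu_u^++\nu_v^-$, and this measure vanishes on $\{t>\theta_1\}$. By Lemma \ref{kato}$(iv)$, on bounded time intervals $u_r$ and $v_r$ agree with elements of $\Q$. Hence \eqref{closed} gives $\kappa\le0$ on $\{t\le\tau_v^+\}$ and on $\{t\le\tau_u^-\}$. The conditions on $\kappa'$ follow by exchanging $u$ and $v$.

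Since $(u-v)^+=[u_r-v_r]_++\mu^+$, the lemma gives \eqref{katom}. The test functions in Lemma \ref{kato}$(ii)$ are nonincreasing in time, so they also yield \eqref{contr}.
\end{proof}

\section{The singular Dirichlet problem on a thin set}

We now solve the equation off a thin set $K$, with boundary value $+\infty$ on $K$. We say that a supersolution $\bw$ is \emph{saturated} on $K\times I$ if
$$
\K(\bv,\bw)\le(1-\chi_K)\lambda\quad\text{in }\R^d\times I'
$$
whenever $I'\subseteq I$ is an open interval and $\bv$ is a $\lambda$-subsolution in $\R^d\times I'$ which lies below some element of $\Q$.

\begin{prop}\label{dir}
Let $\capa_T(K)<\infty$ and $w_0\in L^1$. There is a unique supersolution $W=W_K[w_0]\in C([0,T];L^1)$ with $W(0)=w_0$ which is saturated on $K\times(0,T)$ and has $\LL W$ carried by $K\times(0,T)$. It is nondecreasing with respect to $K$. The function $R_K:=W_K[0]$ is nondecreasing in time and is the largest emission from $K$.
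\end{prop}

\begin{proof}
Uniqueness and monotonicity in $K$ follow from saturation and Lemma \ref{kato}. We prove existence in four steps. Let $\underline w$ be the free solution with datum $w_0$.

\smallskip
\emph{Step 1: penalization.} Let $\psi=\max\{v_1,\dots,v_l\}$, where $v_i\in\Q$ is a $\lambda_i$-subsolution. Set $g_m:=[1-m\dist(\cdot,K)]_+$. Let $w_{m,n}$ and $\Psi_n$ be the solutions with datum $w_0$ of
$$
\LL w_{m,n}=n\,g_m[\psi-w_{m,n}]_+,\qquad\LL\Psi_n=n[\psi-\Psi_n]_+ .
$$
Then $\underline w\le w_{m,n}\le\Psi_n$, and $w_{m,n}$ is nondecreasing in $n$ and nonincreasing in $m$. By Lemma \ref{kato}$(i)$, $\K(v_i,\Psi_n)\le\lambda_i-n[v_i-\Psi_n]_+$. Integrating and summing over $i$, we see that $n\iint[\psi-\Psi_n]_+$ is bounded independently of $n$. Hence $\Psi_n$ and $w_{m,n}$ are bounded in $X((0,T))$. Integrating the equation for $w_{m,n}$ then gives $\iint g_m[\psi-w_{m,n}]_+\le C/n$.

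The monotone limits $w_m:=\lim_nw_{m,n}$ and $w^\psi:=\lim_mw_m$ therefore exist in $L^1(S_T)$, and $w_m\ge\psi$ where $g_m>0$. They are supersolutions. The measure $\LL w^\psi$ is carried by $K\times(0,T)$, and $w^\psi=\underline w$ outside $N_{Lt}(K)$.

If $\bv\le\psi$ is a $\lambda$-subsolution, then $\K(\bv,w_m)\le\lambda$, and $\K(\bv,w_m)=0$ on the open set $\{g_m>0\}\supseteq K$. Thus $\K(\bv,w_m)\le(1-\chi_K)\lambda$, and in the limit
\begin{equation}\label{satpsi}
\K(\bv,w^\psi)\le(1-\chi_K)\lambda .
\end{equation}

\smallskip
\emph{Step 2: supremum over the obstacles.} Let $z^\psi$ be the function $w^\psi$ for the datum $0$. Extended by zero for $t<0$, it is an emission, so $\|z^\psi(t)\|\le\capa_T(K)$. The local contraction property of the penalized problems gives, for $E$ compact or $E=\R^d$,
\begin{equation}\label{loc}
\int_E[w^\psi(t)]_+\,dx\le\|z^\psi(t)\|+\int_{N_{Lt}(E)}[w_0]_+\,dx .
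\end{equation}
So the family $\{w^\psi\}$ is bounded in $X((0,T))$. It is nondecreasing in $\psi$. Choose $\psi_1\le\psi_2\le\dots$ such that $\iint w^{\psi_i}\to\sup_\psi\iint w^\psi$, and set $W:=\lim w^{\psi_i}$. For every $\psi$, the functions $w^{\max\{\psi,\psi_i\}}$ also converge to $W$ in $L^1(S_T)$. By \eqref{satpsi}, $W$ is saturated. It is a supersolution, $\LL W$ is carried by $K\times(0,T)$, $W\ge\underline w$, and $W=\underline w$ outside $N_{Lt}(K)$.

\smallskip
\emph{Step 3: the datum $0$.} In this case Step 2 gives an emission $R$, with $R\ge z^\psi$ for all $\psi$. Let $v$ be any emission and $\delta>0$. Saturation gives $\K(v(\cdot,\cdot-\delta),R)\le0$ in $S_T$, and $v(t-\delta)=0$ for $t<\delta$. Hence $v(t-\delta)\le R(t)$. Letting $\delta\to0$ shows that $R$ is the largest emission. Taking $v=R$ shows that $R$ is nondecreasing in time. Since $R(t)$ vanishes outside $N_{Lt}(K)$ and $|K|=0$, dominated convergence gives $\|R(t)\|\to0$ as $t\to0$.

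\smallskip
\emph{Step 4: continuity in time.} By \eqref{loc} with $E=N_{Lt}(K)$, for a.e.\ $t$,
$$
\|W(t)-\underline w(t)\|\le\|R(t)\|+\int_{N_{2Lt}(K)}(|w_0|+|\underline w(t)|)\,dx .
$$
The right-hand side tends to $0$ as $t\to0$. Both $W$ and $W(\cdot,\cdot+\delta)$ are saturated and have their sources on $K$. So $t\mapsto\|W(t+\delta)-W(t)\|$ is essentially nonincreasing, and is thus at most $2\operatorname{ess\,sup}_{s<2\delta}\|W(s)-w_0\|$. Hence $W\in C([0,T];L^1)$ and $W(0)=w_0$.
\end{proof}

\section{Existence: proof of Theorem \ref{exi}}\label{secexi}

Uniqueness follows from Theorem \ref{compa}.

\subsection{Necessity of $(H_2)$}

\begin{lem}\label{nec}
Let $u$ be a compatible entropy solution and $0<T<T'<\infty$. If $K\subseteq\{\tau^+\ge T'\}$ is compact and $|K|=0$, then $\capa_T(K)\le2\sup_t\|u(t)\|$.
\end{lem}

\begin{proof}
Let $v$ be an emission from $K$, $\delta:=T'-T$ and $\tilde v(t):=v(t-\delta)$. By Lemma \ref{kato} and \eqref{comp}, $\K(\tilde v,u_r)\le\nu^-$ in $S_{T'}$. Hence for a.e.\ $s<\delta<t<T'$,
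$$
\|\tilde v(t)\|\le\|u_r(t)\|+\|[-u_r(s)]_+\|+\|u_s^-(s)\|\le\|u(t)\|+\|u(s)\| .\qedhere
$$
\end{proof}

By inner regularity, $u_s^+(t)$ is carried by countably many null compact subsets of $\{\tau^+\ge t\}$. These are thin by the lemma. If $u$ solves $(CL)$, then $u_s^+(1/n)\to u_{0s}^+$ in $\M$. Together with the symmetric argument for $u_s^-$, this proves $(H_2)$.

\subsection{One time step}
In this subsection and the next, $u_0=w_0+\sigma$, where $w_0\in L^1$ and $\sigma\ge0$ is carried by a compact set $K$ with $\capa_T(K)<\infty$. Let $\underline w$ be the free solution with datum $w_0$, and $\overline w:=W_K[w_0]$.

Let $\mathcal Y$ be the set of Young measures on $S_T$ with $\underline w\le\bw\le\overline w$. We give it the weak$^*$ topology of the functions $f_\bw$ in $L^\infty(\{\underline w<\xi<\overline w\})$. The set $\{\underline w<\xi<\overline w\}$ has finite measure. Thus $\mathcal Y$ is convex, compact and metrizable, and by \eqref{kin} the maps $\bw\mapsto\LL\bw$ and $\bw\mapsto\K(\bv,\bw)$ are affine and continuous into $\mathcal D'$.

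Fix $\Delta=T/N$ with $N\in\mathbb N$, and set $t_j:=j\Delta$, $I_j:=(t_j,t_{j+1})$. Given compact sets $B_0,\dots,B_{N-1}\subseteq K$, define $w\in C([0,T];L^1)$ by
\begin{equation}\label{sched}
w(0)=w_0,\qquad w(t_j+s)=W_{B_j}[w(t_j)](s)\quad(0\le s\le\Delta).
\end{equation}
This is a supersolution whose source is carried by $K\times(0,T)$. Hence $\underline w\le w\le\overline w$. Let $\mathcal C\subseteq\mathcal Y$ be the closed convex hull of all functions \eqref{sched}. Its elements are supersolutions with sources carried by $K\times(0,T)$.

Let $\phi\in C^1_c(\R^d)$, $0\le\phi\le1$, $\phi=1$ on $K$. Testing with $\phi$ gives, for $\bw\in\mathcal C$,
$$
\LL\bw(K\times(s,t))\le2\sup_{t'}\int\phi\,(|\underline w(t')|+|\overline w(t')|)\,dx+(t-s)\|H\|_\infty\|\nabla\phi\| .
$$
The first term can be made arbitrarily small, since $|K|=0$ and $\underline w,\overline w\in C([0,T];L^1)$. So there is a finite nondecreasing function $\varpi$, independent of $\Delta$, with $\varpi(0^+)=0$ and
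\begin{equation}\label{mod}
\LL\bw(K\times(s,t))\le\varpi(t-s)\quad(\bw\in\mathcal C),\qquad\|\overline w(t)-w_0\|\le\varpi(t).
\end{equation}
In particular $\LL\bw$ gives no mass to time slices. Therefore the mass drawn in the $j$-th step,
$$
\pi_j(\bw)(E):=\LL\bw(E\times I_j),
$$
is a measure on $K$ which depends affinely and weakly$^*$ continuously on $\bw\in\mathcal C$.

The next lemma is the main step. It provides an element of $\mathcal C$ which draws no more than a given measure $\beta$, and which is saturated nearly everywhere that some of $\beta$ is left.

\begin{lem}\label{step}
Let $0\le j<N$, $\bw^*\in\mathcal C$, $\eta>0$, and let $\beta\ge0$ be a finite measure on $K$. There are $\bw\in\mathcal C$, equal to $\bw^*$ for $t<t_j$, and a compact set $B\subseteq K$, such that
$$
\pi_j(\bw)\le\beta,\qquad(\beta-\pi_j(\bw))(K\setminus B)\le\eta,\qquad\bw\text{ is saturated on }B\times I_j .
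$$
\end{lem}

\begin{proof}
Let $\mathcal C'$ be the compact convex set of those elements of $\mathcal C$ which equal $\bw^*$ for $t<t_j$. Write $\pi=\pi_j$. Let $J(\bw)$ be the integral over $\R^d\times I_j$ of the mean of $\bw$; this is affine and continuous.

Approximate $\bw^*$ by convex combinations of functions \eqref{sched}, replace $B_j$ by $\emptyset$ in each of them, and pass to a limit point. This gives an element of $\mathcal C'$ with $\pi=0$. Hence $J$ attains its maximum over $\{\bv\in\mathcal C'\ |\ \pi(\bv)\le\beta\}$ at some $\bw$.

For $\bv\in\mathcal C'$ and $0\le p\in C(K)$ set
$$
\Lambda(\bv,p):=J(\bv)+\int p\,d(\beta-\pi(\bv)).
$$
The infimum over $p$ is $J(\bv)$ if $\pi(\bv)\le\beta$, and $-\infty$ otherwise. Since $\Lambda$ is affine and continuous in each variable and $\mathcal C'$ is compact and convex, the minimax theorem \cite{Si} gives $\inf_p\max_\bv\Lambda=J(\bw)$. So with $\ep_i:=2^{-i}\eta$, $i\ge1$, there are continuous $p_i\ge0$ such that
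\begin{equation}\label{mult}
\Lambda(\bv,p_i)\le J(\bw)+\ep_i^2\quad\text{for all }\bv\in\mathcal C' .
\end{equation}
Taking $\bv=\bw$ gives $\int p_i\,d(\beta-\pi(\bw))\le\ep_i^2$. By Chebyshev's inequality, the compact set
$$
B:=\bigcap_i\{p_i\le\ep_i\}
$$
satisfies $(\beta-\pi(\bw))(K\setminus B)\le\eta$.

It remains to prove saturation. For a function $w$ as in \eqref{sched}, let $\hat w$ be obtained by replacing $B_j$ with $B_j\cup B$. Then $\hat w=w$ for $t\le t_j$. In $\R^d\times I_j$ we have $\hat w\ge w$, so $\K(w,\hat w)=0$. Since $w$ is saturated on $B_j\times I_j$, \eqref{id} gives there
$$
\LL\hat w-\LL w=\K(\hat w,w)\le(1-\chi_{B_j})\LL\hat w\le\chi_B\,\LL\hat w .
$$
By \eqref{mod}, $\int p_i\,d\pi(\hat w)\le\int p_i\,d\pi(w)+\ep_i\varpi(\Delta)$ for all $i$.

Now approximate $\bw$ by convex combinations of functions \eqref{sched}, modify each function in this way, and let $\hat\bw\in\mathcal C'$ be a limit point. The properties just listed pass to convex combinations and to limits. Thus $\hat\bw$ is saturated on $B\times I_j$, $f_{\hat\bw}\ge f_\bw$ for $t\in I_j$, and
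$$
\int p_i\,d(\beta-\pi(\hat\bw))\ge-\ep_i\varpi(\Delta)\quad\text{for all }i.
$$
By \eqref{mult}, $J(\hat\bw)\le J(\bw)+\ep_i^2+\ep_i\varpi(\Delta)$ for all $i$, so $J(\hat\bw)\le J(\bw)$. Together with $f_{\hat\bw}\ge f_\bw$, this forces $\hat\bw=\bw$ for $t\in I_j$.
\end{proof}

\subsection{Approximate solutions and their convergence}
Set $\sigma_0:=\sigma$, and start from any element of $\mathcal C$. For $j=0,\dots,N-1$ apply Lemma \ref{step} to the element obtained so far, with $\beta=\sigma_j$ and $\eta=\Delta^2$. Call the resulting compact set $B^j$, and put
$$
\sigma_{j+1}:=\chi_{B^j}(\sigma_j-\pi_j).
$$
Let $\bw\in\mathcal C$ be the final Young measure and $\nu:=\LL\bw$. Define
$$
\varsigma(t)(E):=\sigma_N(E)+\nu(E\times(t,T)),\qquad
\tau(x):=\max\{t_j\ |\ x\in B^i\text{ for all }i<j\}.
$$
By backward induction, $\varsigma(t_j)\le\sigma_j$. The measure $\sigma_j$ is carried by $\{\tau\ge t_j\}$, and at each step we discarded mass at most $\Delta^2$. Hence:
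\begin{itemize}
\item[$(a)$] $\varsigma\in C([0,T];\M)$, $\partial_t\varsigma=-\nu$, $0\le\varsigma(t)\le\sigma$, and $\|\sigma-\varsigma(0)\|\le T\Delta$;
\item[$(b)$] $\varsigma(t)$ is carried by $\{\tau+\Delta\ge t\}$, and so $\nu$ is carried by $\{t\le\tau+\Delta\}$;
\item[$(c)$] $\K(\bv,\bw)\le0$ on $\{t<\tau(x),\ t\notin\Delta\mathbb N\}$, for all $\bv$ as in the definition of saturation.
\end{itemize}
So compatibility can fail only on $Z:=\{\tau(x)\le t\le\tau(x)+\Delta\}$.

Let $\bw',\nu',\varsigma',\tau',Z'$ be the same objects for a step $\Delta'$. For $0<\delta<T/2$, let a subscript $\delta$ denote evaluation at time $t+\delta$. We apply Lemma \ref{balance} on $(0,T-\delta)$ with
\begin{gather*}
\mu=\varsigma_\delta-\varsigma',\qquad\kappa=\K(\bw_\delta,\bw'),\qquad\kappa'=\K(\bw',\bw_\delta),\\
\theta_1=\tau+\Delta-\delta,\qquad\theta_2=\tau'+\Delta',\qquad\rho=\rho^\delta:=\chi_{Z'}\nu_\delta+\chi_{Z_\delta}\nu' .
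\end{gather*}
Indeed $\kappa\le\nu_\delta$. By $(b)$ and \eqref{mod}, this gives $\kappa\le0$ on $\{t>\theta_1\}$ and on each time slice. By $(c)$, $\kappa\le0$ on $\{t<\tau'\}$, so $\kappa\le\chi_{Z'}\nu_\delta$ on $\{t\le\theta_2\}$. The conditions on $\kappa'$ are symmetric.

We integrate the resulting inequality over $\R^d\times(s,t)$ and let $s\to0$. Using $\bw\le\overline w$, $\bw'\ge\underline w$, $(a)$ and \eqref{mod}, we obtain for a.e.\ $t<T/2$
$$
e_\delta(t):=\int[\bw_\delta-\bw']_+(t)\,dx+\|(\varsigma(t+\delta)-\varsigma'(t))^+\|\le\varpi(\delta)+T\Delta'+\|\rho^\delta\| .
$$
For each $x$, the sections of $Z$ and $Z'$ are intervals of lengths $\Delta$ and $\Delta'$. By Fubini's theorem, $\int\|\rho^\delta\|\,d\delta\le(\Delta+\Delta')\|\sigma\|$. Therefore, for $0<h<T/2$ and a.e.\ $t<T/2$,
\begin{equation}\label{cauchy}
\frac1h\int_0^he_\delta(t)\,d\delta\le\varpi(h)+T\Delta'+\frac{\Delta+\Delta'}h\|\sigma\| .
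\end{equation}

Since $\|\varsigma(t+\delta)-\varsigma(t)\|\le\varpi(\delta)$, estimate \eqref{cauchy} and its symmetric version show that the maps $\varsigma$ are Cauchy in $C([0,T/2];\M)$ as $\Delta\to0$. Call the limit $u_s$. It is carried by $K$, and $u_s(0)=\sigma$. Choose $\Delta_i\to0$ such that $\sum_i\sup_t\|\varsigma_i(t)-u_s(t)\|<\infty$ and $\bw_i\to\bw^\infty$ in $\mathcal Y$.

Integrate \eqref{cauchy} over an arbitrary measurable set of times. Let first $\Delta\to0$ and then $\Delta'\to0$ along this sequence. By \eqref{kin},
\begin{equation}\label{limit}
\frac1h\int_0^h\!\!\int[\bw^\infty_\delta-\bw^\infty]_+(t)\,dx\,d\delta\le\varpi(h)\quad\text{for a.e. }t<T/2 .
\end{equation}
Integrating in $t$ and letting $h\to0$ gives $f_{\bw^\infty}(1-f_{\bw^\infty})=0$ a.e.\ for $t<T/2$. So there $\bw^\infty$ is a function, which we call $u_r$.

The spatial integral of the mean of $\bw^\infty$ is nondecreasing in time. Hence \eqref{limit} shows that $u_r(t)$ is within $2\varpi(h)$, in $L^1$, of the average of this mean over $(t,t+h)$. These averages are continuous in $t$, so $u_r\in C([0,T/2];L^1)$. Also $u_r(0)=w_0$, since $\underline w\le u_r\le\overline w$.

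The function $u_r$ is a supersolution with $\LL u_r=-\partial_tu_s$. By Lemma \ref{kato}$(iii)$, $u:=u_r+u_s$ is an entropy solution of $(CL)$ on $[0,T/2]$. Set $\tau^+:=\liminf\tau_i$ and $\tau^-:=0$. By $(b)$,
$$
\sum_iu_s(t)(\{\tau_i+\Delta_i<t\})\le\sum_i\|u_s(t)-\varsigma_i(t)\|<\infty .
$$
By the Borel--Cantelli lemma, $u_s(t)$ is carried by $\{\tau^+\ge t\}$. By $(c)$ and Lemma \ref{shift}, $u$ is compatible.

\subsection{General data}
Let first $u_0=w_0+\sum_{i=1}^l\sigma^i$, where the $\sigma^i$ are carried by pairwise disjoint compact sets $K_i$. Assume that for each $i$ either $\sigma^i\ge0$ and $K_i$ is thin for $H$, or $\sigma^i\le0$ and $K_i$ is thin for $\check H$. We have compatible solutions $u^i$ with data $w_0+\sigma^i$ on an interval $[0,T_0]$, where $T_0$ depends only on $H$ and the sets $K_i$. We take $T_0$ so small that the sets $N_{LT_0}(K_i)$ are disjoint.

By \eqref{contr}, $u^i=\underline w$ outside $N_{LT_0}(K_i)$. Hence $u:=\underline w+\sum_i(u^i-\underline w)$ agrees locally with one of the $u^i$, and is a compatible solution on $[0,T_0]$. The measure $u(T_0)$ has the same form as $u_0$, with the same sets $K_i$. So we can iterate, and obtain a global entropy solution. It is bounded by \eqref{contr}. Let $\tau_n^\pm$ be the functions belonging to the $n$-th interval, $n\ge0$, with time counted from $nT_0$. Set $\tau^\pm:=nT_0+\tau_n^\pm$, where $n$ is the first index with $\tau_n^\pm<T_0$, and $\tau^\pm:=\infty$ if there is none. Then \eqref{comp} holds for $t\notin T_0\mathbb N$, and Lemma \ref{shift} covers the remaining times.

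Finally let $u_0$ satisfy $(H_2)$, and let $P^\pm$ be disjoint Borel sets carrying $u_{0s}^\pm$. By inner regularity we can restrict $u_{0s}$ to finitely many disjoint compact subsets of $P^+$ and $P^-$, so as to obtain data $u_0^n$ of the above form with $\|u_0^n-u_0\|\le2^{-n}$. By Theorem \ref{compa}, the solutions $u^n$ converge to some $u\in C([0,\infty);\M)$, with $\|u^n(t)-u(t)\|\le2^{-n}$. The maps $\mu\mapsto\mu_r,\mu_s^\pm$ are Lipschitz, so $u$ is an entropy solution of $(CL)$. Let $\tau^\pm$ be the lower limits of the corresponding functions for $u^n$; they vanish outside $P^\pm$. As before, the Borel--Cantelli lemma and Lemma \ref{shift} show that $u$ is compatible. \qed

\section{Waiting times: proof of Theorem \ref{wait}}

\begin{lem}\label{growth}
If $\sup_T\capa_T(K)<\infty$, then $K$ is polar.
\end{lem}

\begin{proof}
By Proposition \ref{dir}, $R=R_K$ is defined for all times and increases to some $R_\infty\in L^1$. The measure $\LL R$ is finite on $S$. Translating $\K(R,k)\le\LL R$ to large times gives $\dv q(R_\infty,k)\le0$. For $k\ge0$ the field
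$$
q(R_\infty,k)=\int_k^\infty H'(\xi)\,\chi_{\{R_\infty>\xi\}}\,d\xi
$$
is integrable, so its divergence must vanish. Differentiating in $k$, we get $H'(\xi)\cdot\nabla\chi_{\{R_\infty>\xi\}}=0$ for a.e.\ $\xi>0$.

A set of finite measure which is invariant under all translations in some direction is null. Hence $H'=0$ a.e.\ in $(0,\operatorname{ess\,sup}R_\infty)$, and so $H(R)=0$. Then $R_t=\LL R$ is carried by $K\times(0,\infty)$. Since $|K|=0$, it follows that $R=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wait}]
$(i)$ The first claim was proved after Lemma \ref{nec}. By Lemmas \ref{nec} and \ref{growth},
\begin{equation}\label{infty}
\text{every null compact subset of }\{\tau^+=\infty\}\text{ is polar.}
\end{equation}
Since $u_s^+(\infty)$ is singular and is carried by $\{\tau^+=\infty\}$, the second claim follows.

$(ii)$ Let $\sigma:=u_s(0^+)$. Then $0\le u_r(t)\to u_0-\sigma$ weakly$^*$, so $\sigma\le u_{0s}$. By $(i)$, $\sigma\le\mu_{\rm pol}+\mu_{\rm fin}$. To prove equality we show that $(u_0-\sigma)(K)=0$ for every thin $K$.

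Extend $u_r$ by zero for $t<0$. By the proof of Lemma \ref{kato}$(iv)$, the extension is a $\lambda$-subsolution with $\lambda=\nu^++(u_0-\sigma)\otimes\delta_0$. The projection of $\lambda$ on $\R^d$ is at most $u_0$. Delay this function by a small $t>0$, and compare it at time $2t$ with the saturated function $R_K$. Lemma \ref{kato}$(ii)$ gives, for $r>0$,
$$
\int_{N_r(K)}u_r(t)\,dx\le\|R_K(2t)\|+u_0(N_{r+2Lt}(K)\setminus K).
$$
Letting $t\to0$ and then $r\to0$ yields $(u_0-\sigma)(K)=0$. This identifies $u_s(0^+)$. It also shows that $t_u>0$ a.e.\ for $\mu_{\rm pol}+\mu_{\rm fin}$, and $t_u=0$ a.e.\ for $\mu_{\rm ins}$.

If $K$ is polar, then $R_K=0$ is saturated on $K\times(0,T)$ for all $T$. Since $u_r\ge0$, we get $\nu^+=\LL u_r=\K(u_r,0)\le0$ on $K\times(0,\infty)$. So the restriction of $u_s(t)$ to $K$ is constant in time. With $(i)$ this gives $u_s(\infty)=\mu_{\rm pol}$, and $t_u=\infty$ a.e.\ for $\mu_{\rm pol}$. Finally $t_u\le\tau^+$ $\mu$-a.e., and $\mu_{\rm fin}(\{\tau^+=\infty\})=0$ by \eqref{infty}.
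\end{proof}

\section{Thin sets and polar sets: proofs}\label{secgeo}

\begin{proof}[Proof of Theorem \ref{thin}]
Let $v$ be an emission from $K$ and $k\ge0$. Off $K$ we have $\K(v,k)\le0$, and $|q(v,k)|\le\omega(k)$. Hence for every Lipschitz $\phi\ge0$ vanishing near $K$, and a.e.\ $t<T$,
\begin{equation}\label{flux}
\int\phi\,[v(t)-k]_+\,dx\le T\omega(k)\|\nabla\phi\| .
\end{equation}

$(i)$ Cover $K$ by finitely many open balls which meet $K$, with centres $x_i$ and radii $r_i\le\ep$, such that $\sum r_i^{d-1}\le C_d(\HH^{d-1}(K)+\ep)$. Set
$$
\phi_\ep(x):=\max_i\min\{1,[2-|x-x_i|/r_i]_+\}.
$$
Then
\begin{equation}\label{cut}
\phi_\ep=1\text{ near }K,\quad\phi_\ep=0\text{ outside }N_{3\ep}(K),\quad\|\nabla\phi_\ep\|\le C_d(\HH^{d-1}(K)+\ep).
\end{equation}
Use \eqref{flux} with $k=0$ and $\phi=1-\phi_\ep$, and let $\ep\to0$.

$(ii)$ Take $T\le1$ with $LT\le1/4$. Set $A_j:=\{2^{-j-1}<\dist(\cdot,K)\le2^{-j}\}$ and $A_j':=A_{j-1}\cup A_j\cup A_{j+1}$. Choose $\phi$ equal to $1$ on $A_j$ and to $0$ outside $A_j'$, with $|\nabla\phi|\le2^{j+2}$. Minimizing over $k$, we get from \eqref{flux}
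$$
\int_{A_j}v(t)\,dx\le4\,|A_j'|\,2^j\gamma(2^{-j}).
$$
The function $\gamma$ is concave and nondecreasing, so $2^j\gamma(2^{-j})$ is comparable to $\gamma(\dist(x,K))/\dist(x,K)$ on $A_j'$. Summing over $j\ge2$ proves the claim.

$(iii)$ Let $G=(a,b)$ be a bounded component of $\R\setminus K$, of length $\ell$. Letting $\phi\to\chi_G$ in \eqref{flux}, with $T=1/2$, gives $\int_Gv(t)\,dx\le\gamma(\ell)$. The two unbounded components contribute at most $\omega(0)$. This proves sufficiency.

Conversely let $\capa_T(K)<\infty$, $R=R_K$, $M:=\int_GR(T)\,dx$, and $k>M/\ell$. For $x\in G$ set
$$
f(x):=\int_0^TH(R)\,dt,\qquad g(x):=\int_0^Tq(k,R)\,dt,\qquad h(x):=\int_0^Tq(R,k)\,dt .
$$
Then $f-TH(k)=h-g$, and in $G$ we have $f'=-R(T)$ and $h'\le0$. Since $R$ is nondecreasing in time, $h$ vanishes on $G\cap\{R(T)\le k\}$, which has positive measure. Hence $h(a^+)\ge0\ge h(b^-)$.

Saturation gives $\K(k\chi_G,R)\le0$ in $S_T$. Since $R\ge0$, integration in time yields $(g\chi_G)'\le k\chi_G$ on $\R$. Hence $g(a^+)\le0\le g(b^-)$.

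It follows that $f(a^+)\ge TH(k)\ge f(b^-)$ for all $k>M/\ell$. Therefore $M=f(a^+)-f(b^-)\ge T\omega(M/\ell)$, and
$$
\gamma(\ell)\le M+\omega(M/\ell)\le(1+1/T)M .
$$
Summing over $G$ gives $\sum_j\gamma(\ell_j)\le(1+1/T)\capa_T(K)$.
\end{proof}

For the last proof we need the following part of the structure theorem of \cite{DOW}. It does not require $w$ to be a weak solution, so measure sources are allowed; see also \cite[Section 4]{AMT}.

\begin{theorem}[\cite{DOW}]\label{dow}
Let $A\in C^{2,1}_{\rm loc}(\R;\R^n)$ satisfy $|\{\xi\ |\ \zeta\cdot A'(\xi)=0\}|=0$ for all $\zeta\ne0$. Let $\Omega\subseteq\R^n$ be open and $w\in L^\infty(\Omega)$. Assume that $\dv\Phi(w)$ is a Radon measure whenever $\Phi'=\eta'A'$ with $\eta$ convex. Then there is a countably $\HH^{n-1}$-rectifiable set $\Sigma$ such that for $\HH^{n-1}$-a.e.\ $z\in\Omega\setminus\Sigma$
$$
\lim_{r\to0}\ r^{-n}\inf_{c\in\R}\int_{B_r(z)}|w-c|=0 .
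$$
\end{theorem}

\begin{proof}[Proof of Theorem \ref{polar}]
$(i)$ Let $K$ be polar, so that the function $0$ is saturated on $K\times(0,1)$. Suppose that $\HH^{d-1}(K\cap\Gamma)>0$ for a $C^1$ hypersurface $\Gamma$ with unit normal $n$. After localizing, $\Gamma$ is the common part of the boundaries of two bounded Lipschitz domains $\Omega_\pm$, one on each side. For $k>0$,
$$
\K(k\chi_{\Omega_\pm},0)=\big(H(k)\cdot\nabla\chi_{\Omega_\pm}\big)\otimes dt .
$$
Both measures are nonpositive on $K\times(0,1)$. Hence $H(k)\cdot n(x)=0$ for $\HH^{d-1}$-a.e.\ $x\in K\cap\Gamma$ and all rational $k>0$. Then $H([0,\infty))$ does not span $\R^d$.

$(ii)$ By $(H_3)$, $H([0,\infty))$ spans $\R^d$, so one implication follows from $(i)$. Let $K$ be purely unrectifiable with $\HH^{d-1}(K)<\infty$. Fix $T$. By Theorem \ref{thin}$(i)$, $R=R_K$ is defined on $[0,T]$. The set $K_T:=K\times(0,T)$ has finite $\HH^d$ measure.

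We first note that every countably $\HH^d$-rectifiable set $E\subseteq K_T$ is $\HH^d$-null. Almost all its time slices are $(d-1)$-rectifiable subsets of $K$, hence $\HH^{d-1}$-null. By the coarea formula \cite[3.2.22]{F}, the tangent planes of $E$ are then parallel to $\R^d\times\{0\}$ a.e. So the projection of $E$ on $\R^d$ has Jacobian $1$. Its image lies in $K$ and $|K|=0$, so $\HH^d(E)=0$ by the area formula.

For $c\ge0$ let $m_c:=-\K(c,R)$. These are nonnegative measures of mass at most $\|R(T)\|$. Fix $k>0$ and set $w:=\min\{R,k\}$. Then
$$
\LL w=m_k,\qquad\K(c,w)=-m_c\quad(0\le c\le k).
$$
On $[0,k]$, every convex entropy is an affine function plus a superposition of the functions $[c-\xi]_+$. So Theorem \ref{dow} applies to $w$ in $S_T$, with $A(\xi)=(H(\xi),\xi)$. Testing $\LL w=m_k$ with a cutoff gives, for small $r$,
$$
m_k(B_r(z))\le\frac Cr\inf_{c}\int_{B_{2r}(z)}|w-c| .
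$$
Thus $m_k\ll\HH^d$, and $m_k(B_r(z))=o(r^d)$ for $\HH^d$-a.e.\ $z\notin\Sigma$. Since $\HH^d(K_T)<\infty$, the density estimate \cite[2.10.19]{F} gives $m_k(K_T\setminus\Sigma)=0$. Since $\HH^d(K_T\cap\Sigma)=0$, we conclude that $m_k(K_T)=0$.

By \eqref{id}, $\LL R=\K(R,k)+m_k$, so $\LL R=\K(R,k)$ on $K_T$. Test $\K(R,k)$ with $\theta(t)\phi_\ep(x)$, where $\theta\in C^1_c(0,T)$, $0\le\theta\le1$, and $\phi_\ep$ is as in \eqref{cut}. As $\ep\to0$, $\phi_\ep\to\chi_K$ pointwise and the term containing $\theta'$ tends to zero. Hence
$$
\int\theta\,d\LL R\le C_d\,\omega(k)\,T\,\HH^{d-1}(K).
$$
Since $H$ has a limit at $+\infty$, $\omega(k)\to0$ as $k\to\infty$. Therefore $\LL R=0$, so $R=0$ and $\capa_T(K)=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMT} F. Ancona, E. Marconi, L. Talamini, \emph{On the structure of entropy dissipation and regularity for quasi-entropy solutions to 1d scalar conservation laws and to isentropic Euler system with $\gamma=3$}, arXiv:2601.03739.

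\bibitem{BP} P. Baras, M. Pierre, \emph{Singularit\'es \'eliminables pour des \'equations semi-lin\'eaires}, Ann. Inst. Fourier 34 (1984), 185--206.

\bibitem{BSTT1} M. Bertsch, F. Smarrazzo, A. Terracina, A. Tesei, \emph{Radon measure-valued solutions of first order scalar conservation laws}, Adv. Nonlinear Anal. 9 (2020), 65--107.

\bibitem{BSTT2} M. Bertsch, F. Smarrazzo, A. Terracina, A. Tesei, \emph{A uniqueness criterion for measure-valued solutions of scalar hyperbolic conservation laws}, Rend. Lincei Mat. Appl. 30 (2019), 137--168.

\bibitem{BSTT3} M. Bertsch, F. Smarrazzo, A. Terracina, A. Tesei, \emph{Signed Radon measure-valued solutions of flux saturated scalar conservation laws}, arXiv:1906.06230.

\bibitem{BSTT4} M. Bertsch, F. Smarrazzo, A. Terracina, A. Tesei, \emph{Discontinuous solutions of Hamilton--Jacobi equations versus Radon measure-valued solutions of scalar conservation laws: Disappearance of singularities}, arXiv:2007.15856.

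\bibitem{BSTT5} M. Bertsch, F. Smarrazzo, A. Terracina, A. Tesei, \emph{Measure-valued solutions of scalar hyperbolic conservation laws, Part 1: Existence and time evolution of singular parts}, Nonlinear Anal. 245 (2024), 113571.

\bibitem{C} M. G. Crandall, \emph{The semigroup approach to first order quasilinear equations in several space variables}, Israel J. Math. 12 (1972), 108--132.

\bibitem{DOW} C. De Lellis, F. Otto, M. Westdickenberg, \emph{Structure of entropy solutions for multi-dimensional scalar conservation laws}, Arch. Ration. Mech. Anal. 170 (2003), 137--184.

\bibitem{DS} F. Demengel, D. Serre, \emph{Nonvanishing singular parts of measure valued solutions for scalar hyperbolic equations}, Comm. Partial Differential Equations 16 (1991), 221--254.

\bibitem{D} R. J. DiPerna, \emph{Measure-valued solutions to conservation laws}, Arch. Ration. Mech. Anal. 88 (1985), 223--270.

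\bibitem{F} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{IN} O. Ivrii, A. Nicolau, \emph{Beurling--Carleson sets, inner functions and a semi-linear equation}, arXiv:2210.01270.

\bibitem{K} S. N. Kru\v zkov, \emph{First order quasilinear equations in several independent variables}, Math. USSR Sb. 10 (1970), 217--243.

\bibitem{Le} L. L\'evi, \emph{Obstacle problems for scalar conservation laws}, M2AN Math. Model. Numer. Anal. 35 (2001), 575--593.

\bibitem{LP} T.-P. Liu, M. Pierre, \emph{Source-solutions and asymptotic behavior in conservation laws}, J. Differential Equations 51 (1984), 419--441.

\bibitem{R} J. Rainwater, \emph{A note on the preceding paper}, Duke Math. J. 36 (1969), 799--800.

\bibitem{S} D. Serre, \emph{Source-solutions for the multi-dimensional Burgers equation}, Arch. Ration. Mech. Anal. 239 (2021), 95--116.

\bibitem{SS} D. Serre, L. Silvestre, \emph{Multi-dimensional Burgers equation with unbounded initial data: well-posedness and dispersive estimates}, Arch. Ration. Mech. Anal. 234 (2019), 1391--1411.

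\bibitem{Si} M. Sion, \emph{On general minimax theorems}, Pacific J. Math. 8 (1958), 171--176.

\end{thebibliography}

\end{document}
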